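\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact many-body mapping for quasi-one-dimensional fermions with energy-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two spin-polarized fermions in a waveguide are equivalent to two one-dimensional bosons whose contact coupling depends on energy. We extend this mapping to any number of atoms, at resonance and on the side of it without a bound dimer. For couplings that include an effective range and finitely many further closed-channel levels, we construct a local self-adjoint Hamiltonian and prove that Bethe states form a complete orthogonal set of its eigenstates, on the line and on a ring at any density. The Hamiltonian contains closed-channel clusters of every size, all fixed by the two-body data. We also show that a model with dimers alone can have Bethe form at exactly one detuning.
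\end{abstract}

\maketitle

One-dimensional (1D) gases are among the few many-body systems that can be solved exactly. Bosons with a contact interaction are solved by the Bethe ansatz \cite{LL}. A change of signs in the wave function turns them into spin-polarized fermions with an odd-wave contact interaction \cite{Girardeau,CS}. Both results assume a coupling that is independent of the collision energy.

This assumption fails for fermions in a waveguide. Granger and Blume \cite{GB} solved the problem of two such atoms and mapped it to two 1D bosons by $\psi_F={\rm sgn}(z_2-z_1)\psi$. We set $\hbar^2/2M=1$ for atoms of mass $M$ and write $k_{ij}=k_i-k_j$. With $k=k_{12}$, their result is the condition
\begin{equation}
(\partial_2-\partial_1)\psi=g(k^2)\,\psi\quad\mbox{at }z_2=z_1^+,
\label{bc}
\end{equation}
\begin{equation}
g(k^2)=-\frac{a_\perp^2}{3V_p(E)}+\frac{4}{a_\perp}\,\zeta\Big(-\frac12,1-\frac{k^2a_\perp^2}{16}\Big).
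\label{GB}
\end{equation}
Here $a_\perp^2=2\hbar/M\omega_\perp$, $\zeta$ is the Hurwitz function, and $V_p(E)$ is the 3D scattering volume at $E=\hbar\omega_\perp(1+k^2a_\perp^2/8)$. Inserting $1/V_p(E)=1/V_p+\alpha_1ME/\hbar^2$ gives $g=c-\xi k^2+\dots$, with
\begin{equation}
\begin{split}
c&=-\frac{a_\perp^2}{3V_p}-\frac{2\alpha_1}{3}+\frac{4\zeta(-1/2)}{a_\perp},\\
\xi&=\frac{\alpha_1a_\perp^2}{12}+\frac{\zeta(1/2)a_\perp}{8}.
\end{split}
\end{equation}
Since $1/\alpha_1$ is at most of the order of the range of the potential, $\xi\gg a_\perp$ \cite{Pricoupenko}. Granger and Blume left open how a many-body theory should incorporate this energy dependence.

The approach closest to ours is that of Imambekov \emph{et al.} \cite{Imambekov}, who inserted the two-body phase shift into the asymptotic Bethe ansatz (see also Refs.~\cite{Gurarie,Pan}). They did not construct a Hamiltonian or a Hilbert space, and they justified the method at low density. Two-channel models of atoms and dimers do have a Hamiltonian, but their three-body problem is not integrable \cite{Yurovsky,KP}. At $\xi=0$, the fermionic field theory already needs a three-body coupling to reproduce the mapping \cite{SN}.

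Is there, then, a local quantum theory with the energy-dependent coupling in which the exact solution of the Bose gas survives for all $N$? We show that there is. We first construct it for a general class of couplings, and then write it out for $g=c-\xi k^2$.

We consider
\begin{equation}
g(k^2)=c-\xi k^2-\sum_{j=1}^{\ell}\frac{\gamma_jk^2}{b_j-k^2},
\label{class}
\end{equation}
with $c,\xi\ge0$, $\gamma_j>0$ and distinct $b_j>0$. Each pole is a closed-channel level. The confinement-induced resonance lies at $c=0$, and for $c\ge0$ there is no bound dimer.

This class reproduces Eq.~(\ref{GB}), with $V_p(E)$ as above, to any fixed order in $k^2$ when $\alpha_1a_\perp$ is large enough. Indeed, the terms of $\zeta(-\frac12,1-\nu)$ beyond first order in $\nu$ sum to $-(\nu^2/\pi)\sum_{n\ge1}\int_n^\infty dt\,\sqrt{t-n}/[t^2(t-\nu)]$. Gaussian quadrature in $1/t$ with $\ell$ nodes has positive weights and reproduces this through order $\nu^{2\ell+1}$. The result has the form (\ref{class}), with $\xi$ lowered by an $\ell$-dependent multiple of $a_\perp$.

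All two-body information is contained in
\begin{equation}
\begin{gathered}
p(x)=[x+g(-x^2)]\prod_j(b_j+x^2),\\
f(k)=\frac{p(-ik)}{-ik},\qquad S(k)=\frac{f(-k)}{f(k)}.
\end{gathered}
\end{equation}
The real polynomial $p$ has degree $m$, with $m=1$ for constant $g$ and $m=2$ for $g=c-\xi k^2$. Because ${\rm Re}[g(-x^2)/x]\ge0$ for ${\rm Re}\,x\ge0$, its zeros lie in ${\rm Re}\,x<0$, except for a simple zero at $x=0$ when $c=0$. For real $k$, therefore, $\overline{f(k)}=f(-k)$ and the phase of $S$ is nondecreasing. For ${\rm Im}\,k\ge0$,
\begin{equation}
|S(k)|\le1,\qquad |f(k)|^{-1}\le C(1+|k|)^{1-m}.
\label{fb}
\end{equation}

Symmetric functions of $a$ and $b$ momenta can be combined by the associative shuffle product \cite{FO,KS}
\begin{equation}
(F*F')(k)=\sum_{|I|=a}F(k_I)F'(k_{I^c})\prod_{i\in I,\,j\notin I}f(k_{ij}),
\end{equation}
where $I\subset\{1,\dots,a+b\}$. The Bethe wave function for $z_1<\dots<z_N$ is $\psi_k(z)=e^{ikz_1}*\dots*e^{ikz_N}$. It has energy $\sum_jk_j^2$ and obeys Eq.~(\ref{bc}) at every two-body contact. Normalizing it by its incoming plane wave leads to the space ${\cal H}_N$ of symmetric functions with inner product
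\begin{equation}
\begin{gathered}
\langle F,F'\rangle=\frac1{N!}\int\frac{d^Nk}{(2\pi)^N}\,\overline{F}F'\,W,\\
W=\prod_{i<j}|f(k_{ij})|^{-2}.
\end{gathered}
\label{inner}
\end{equation}
Every theory whose $N$-atom scattering states have Bethe form thus contains ${\cal H}_N$. For $m=1$, wave functions of the $N$ atomic positions exhaust this space \cite{Gaudin,HO}. For $m\ge2$ they do not, and our task is to identify the rest.

The key observation is that $W$ decays at large relative momenta, so that some \emph{polynomials} are normalizable. These describe atoms located at a single point, that is, closed-channel clusters. Let $V_n$ be the space of symmetric polynomials in the differences of $n$ momenta that have finite norm when $2\pi\delta(\sum_jk_j)$ is inserted in Eq.~(\ref{inner}). We give $V_n$ this norm, and $V_1=\mathbb{C}$.

To determine $V_n$, shift $a$ of the momenta by $t$. Then $W\sim t^{-2(m-1)a(n-a)}$, so any $v\in V_n$ has degree less than $(m-1)a(n-a)$ in $t$, for $1\le a<n$. We now use a theorem on zonotopal algebras \cite{PS,HR}. The polynomials in the $k_{ij}$ that obey these degree bounds are spanned by the products $\prod_{i<j}k_{ij}^{e_{ij}}$ with $e_{ij}\le m-1$ in which the pairs with $e_{ij}<m-1$ connect all $n$ atoms. Consequently,
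\begin{equation}
|v|\prod_{i<j}(1+|k_{ij}|)^{1-m}\le C\sum_{\rm trees}\ \prod_{ij\in{\rm tree}}\frac1{1+|k_{ij}|},
\label{tree}
\end{equation}
where the sum runs over spanning trees. The right side is square integrable in the relative momenta. The degree bounds therefore characterize $V_n$.

The dimension of this space of symmetric polynomials is known to equal a Donaldson-Thomas invariant of the $m$-loop quiver \cite{RRT}. In terms of the M\"obius function $\mu$ it is \cite{Reineke}
\begin{equation}
\dim V_n=\frac1{n^2}\sum_{d|n}(-1)^{(m-1)(n-d)}\mu\Big(\frac nd\Big)\binom{md-1}{d-1}.
\label{DT}
\end{equation}
For $m=1$ only $V_1$ is nonzero. For $m\ge2$ every $V_n$ contains the constants.

We can now state our main result. Let ${\cal C}_N$ be the Hilbert space of $N$ atoms grouped into clusters,
\begin{equation}
{\cal C}_N=\bigoplus_{n_1+\dots+n_r=N}L^2(X_1<\dots<X_r)\otimes\bigotimes_aV_{n_a}.
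\end{equation}
Choose orthonormal bases of the $V_n$ that have real coefficients in the variables $ik_j$. Extend the Bethe function to all sectors by
\begin{equation}
\psi_k^{v}(X)=(v_1e^{iKX_1})*\dots*(v_re^{iKX_r}),
\label{ext}
\end{equation}
where $v_a$ is a basis element and $K$ is the total momentum of the factor in which it appears. Note that $\overline{\psi_k^v}=\psi_{-k}^v$. For $\Phi\in{\cal C}_N$ define $(T\Phi)(k)=\sum_v\int dX\,\Phi_v(X)\psi^v_k(X)$. Then the following statements hold for every $N$ and every coupling (\ref{class}).

i) $T$ is a unitary map from ${\cal C}_N$ onto ${\cal H}_N$. Hence $H=T^{-1}(\sum_jk_j^2)T$ is self-adjoint, and the states (\ref{ext}) form a complete orthogonal set of its scattering states.

ii) $H$ is local. If $\Phi$ lies in its domain and vanishes near some configuration of the atoms, so does $H\Phi$.

iii) On a ring of any length $L$, and for $\sigma=\pm1$, the states (\ref{ext}) whose real momenta solve
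\begin{equation}
e^{iZ_j}\equiv e^{ik_jL}\prod_{l\ne j}S(k_{jl})=\sigma
\label{BE}
\end{equation}
with $W(k)\ne0$ form an orthogonal basis. They diagonalize the periodic version of $H$, with energies $\sum_jk_j^2$. For distinct momenta their squared norm is $\det J/W$, where $J=\partial Z/\partial k$.

Statement i) is a Hilbert-space counterpart of Efimov's theorem on free generators of shuffle algebras \cite{Efimov}, which we do not use. Statement iii) extends known results for $m=1$ \cite{Korepin,Dorlas}. Bethe states with weight on coincidence sets are also known for sticky Brownian motions \cite{BW} and for second-order conditions at external walls \cite{walls}, where the two-body conditions are different.

The proofs rest on contour shifts, as they do for $m=1$ \cite{HO}, and on one estimate. Let $\Phi$ have a single smooth, compactly supported component $\varphi(X)$. Then $G=T\Phi$ is a sum over ordered partitions $I=(I_1,\dots,I_r)$ of the terms
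\begin{equation}
G_I=\int dX\,\varphi\,e^{ik\cdot y}\prod_av_a(k_{I_a})\prod_{a<b}\ \prod_{i\in I_a,j\in I_b}f(k_{ij}),
\end{equation}
where $y_i=X_a$ for $i\in I_a$. For a real vector $u$, let $d_u=\prod f(k_{ij})$, taken over all pairs, each ordered so that $u_i\ge u_j$. For $t\ge0$ the ratio $G_I/d_u$ continues analytically to $k+itu$, and
\begin{equation}
|(G_I/d_u)(k+itu)|\le(1+t)^{A}e^{-t\min u\cdot y}\rho(k).
\label{est}
\end{equation}
Here $A$ is a constant, the minimum is over the support of $\varphi$, and $\rho\in L^2(\mathbb{R}^N)$.

To see this, note that a pair belonging to different clusters contributes $1$ or $S$ to the ratio, while a pair within a cluster contributes $1/f$. Equations (\ref{fb}) and (\ref{tree}) control these factors together with the $v_a$, and shifting a polynomial costs only a power of $1+t$. The integral over $X$ decays rapidly in the cluster momenta $K_a$. We may thus take $\rho$ to be a constant times $\prod_a(1+|K_a|)^{-1}$ times the tree sums of Eq.~(\ref{tree}).

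We first prove orthogonality and locality. Let $\eta$ be an entire symmetric function with $|\eta(k+ik')|\le Ce^{s|k'|}$. Let $G_I$ and $G'_{I'}$ be terms of two states of the above kind, possibly from different sectors. We claim that
\begin{equation}
\int\overline{G_I}\,\eta\,G'_{I'}W\,d^Nk=0\ \mbox{ if }\ |y-y'|^2>s(|y|+|y'|)
\label{lemma}
\end{equation}
throughout their supports.

Since $|y-y'|^2=y\cdot(y-y')+y'\cdot(y'-y)$, at each pair of points either $y\cdot(y-y')>s|y|$ or the same holds with $y$ and $y'$ exchanged. By a partition of unity and by symmetry, we may assume that $y_0\cdot(y-y')>s|y_0|$ on the supports, with $y_0$ a fixed point in the support of $\varphi$. Take $u=-y_0$ and write the integrand as $(\overline{G_I}Wd_u)\,\eta\,(G'_{I'}/d_u)$. In the first bracket all factors $f$ between different clusters cancel. Because $u$ is constant on each cluster, the shift $k\to k+itu$ affects this bracket only through $e^{-ik\cdot y}$. By Eq.~(\ref{est}) the shifted integral is at most a power of $1+t$ times $\exp\{-t[\min y_0\cdot(y-y')-s|y_0|]\}$. Letting $t\to\infty$ proves the claim.

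Now set $\eta=1$ and $s=0$. The vector $y$ determines the ordered partition, so all terms with $I\ne I'$ vanish. In the $N!/\prod_an_a!$ terms with $I=I'$, the factors between clusters cancel against $W$. What remains is $\int dX\,\overline\varphi\varphi'\prod_a\langle v_a,v_a'\rangle$. Hence $T$ is an isometry.

Next set $\eta=\cos[s(\sum_jk_j^2)^{1/2}]$. Let $x$ and $x'$ list the atomic positions in increasing order, so that $|y|=|x|$ and $|y-y'|\ge|x-x'|$. By Eq.~(\ref{lemma}), this $\eta$ moves the support of a state near $x$ by a distance that tends to zero with $s$. Once i) is known, $H\Phi=\lim_{s\to0}2s^{-2}(1-\cos s\sqrt H)\Phi$ gives ii).

It remains to show that $T$ is onto, which we do by induction. For $N=1$ it is the Fourier transform. Suppose that $F\in{\cal H}_N$ is orthogonal to the range of $T$. For $a+b=N$ with $a,b\ge1$, put
\begin{equation}
F_{ab}=F\Big/\prod_{i\le a<j}f(k_{ij})\ \in\ {\cal H}_a\otimes{\cal H}_b .
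\end{equation}
Equation (\ref{inner}) gives $\langle G*G',F\rangle=\langle G\otimes G',F_{ab}\rangle$. By the induction hypothesis, $F_{ab}=(T\otimes T)\Phi$ for some $\Phi\in{\cal C}_a\otimes{\cal C}_b$. If $G$ is supported to the left of $G'$, then $G*G'$ lies in the range of $T$. Therefore $\Phi$ vanishes wherever the first $a$ atoms all lie to the left of the other $b$.

Let $\Delta_n=\prod_{i<j}(-ik_{ij})$ in $n$ variables. Multiplication by $\Delta_n$ clears the denominators in Eq.~(\ref{ext}) and leaves polynomials times $e^{ik\cdot y}$. The Fourier transform of $\Delta_a\Delta_bF_{ab}$ is thus supported on configurations in the support of $\Phi$, up to permutations within each group. This holds for smooth $\Phi$ and extends by continuity, as an identity of tempered distributions. The transform therefore vanishes on the open set $\max_{i\le a}z_i<\min_{j>a}z_j$. The same is true for
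\begin{equation}
\Delta_NF=\Delta_a\Delta_bF_{ab}\prod_{i\le a<j}p(-ik_{ij}),
\end{equation}
since the last product acts as a differential operator.

This holds for every $a$, and $\Delta_NF$ is antisymmetric. Its Fourier transform is therefore supported on the line $z_1=\dots=z_N$. It follows that $\Delta_NF$ is a polynomial in the relative momenta, with coefficients that depend on $K$. An antisymmetric polynomial is divisible by $\Delta_N$, so $F$ is such a polynomial as well. As $F$ has finite norm, it belongs to $V_N$ for almost every $K$. Thus $F$ is a single-cluster state, which lies in the range of $T$, and so $F=0$. This completes the proof of i) and ii).

We turn to the ring. The matrix $J$ is $L$ times the identity plus a nonnegative matrix, so $k\mapsto Z$ is a diffeomorphism \cite{YY}, and $Z-Lk$ is bounded. Let $G$ and $G'$ come from smooth states supported inside $(0,L)$, and put $h=\overline GG'W/N!$. Poisson summation in the variables $Z$ gives
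\begin{equation}
\sum_{k\ {\rm solves}\ (\ref{BE})}\frac{h}{\det J}=\sum_{u\in\mathbb{Z}^N}\sigma^{\sum_ju_j}\int\frac{d^Nk}{(2\pi)^N}\,h\,e^{iu\cdot Z}.
\label{Poisson}
\end{equation}
The explicit form of $\rho$ makes the sum on the left converge uniformly under bounded shifts of $Z$. The formula is therefore justified once the terms with $u\ne0$ are shown to vanish.

With pairs ordered as in $d_u$,
\begin{equation}
We^{iu\cdot Z}=e^{iLu\cdot k}\,d_u^{-2}\prod S(k_{ij})^{u_i-u_j-1}.
\end{equation}
Under $k\to k+itu$ the last product stays analytic and bounded, because pairs with $u_i=u_j$ remain real. The estimate (\ref{est}) also applies to $\overline{G_I}$, which is a term of the same form with $X\to-X$ and the clusters in reverse order. The shifted integral is thus at most a power of $1+t$ times $\exp\{-t[L|u|^2-\max u\cdot(y-y')]\}$. For integer $u\ne0$ we have $u\cdot(y-y')<L\sum_j|u_j|\le L|u|^2$, so the integral vanishes. Only $u=0$ survives, and it equals $\langle G,G'\rangle$.

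Evaluation at the Bethe roots is therefore an isometry from the states on the ring into the symmetric sequences with weight $W/(N!\det J)$. This proves completeness. Orthogonality and the norm formula follow if this isometry is onto.

By Eq.~(\ref{BE}), moving the first cluster to $X_1+L$ multiplies the state (\ref{ext}) by $\sigma^{n_1}$. We may thus cut the ring anywhere. Every smooth state is a finite sum of pieces that each leave an arc of length $L/2N$ empty, and we cut each piece in the middle of its arc. By Eq.~(\ref{lemma}), multiplication by $\eta_\tau=\sum_je^{i\tau k_j}$ keeps the piece inside the cut ring for all $|\tau|$ below a fixed bound. The range of the isometry is then invariant under all these $\eta_\tau$, which include their conjugates. They distinguish any two sets of roots, so the range is spanned by individual roots. No root is missing, because $f$ has no real zeros and hence $\psi_k\not\equiv0$. Finally, the same argument with the cosine shows that the ring Hamiltonian acts on each piece as $H$ does on the line. This proves iii).

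The many-body mapping follows. Extending each sector symmetrically to all orderings gives bosons. Multiplying by $\prod_{a<b}{\rm sgn}(X_b-X_a)^{n_an_b}$ gives fermions with the same spectrum and density correlations. On a ring, periodic bosons have $\sigma=1$ and periodic fermions $\sigma=(-1)^{N-1}$. For $N=2$ the atomic component obeys Eq.~(\ref{bc}), and we recover the mapping of Ref.~\cite{GB}. Because the energy is additive under $*$, separated groups evolve with their own Hamiltonians, so the couplings do not depend on $N$. A longitudinal trap $U$ can be included as $\sum_an_aU(X_a)$, although it spoils the exact solution.

We now apply this framework to $g=c-\xi k^2$ with $\xi>0$. Equation (\ref{BE}) is then the Bethe equation of Refs.~\cite{Imambekov,Pan}, up to conventions, and it gives the complete spectrum of $H$ at any density. Equation (\ref{DT}) gives $1,1,2,5,13$ closed-channel species for $n=2,\dots,6$. Both $V_2$ and $V_3$ consist of the constants, and $V_4$ is spanned by $1$ and $\sum_{i<j}k_{ij}^2$.

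For three atoms the Hamiltonian can be written out. Let $D$ denote the two faces on which a pair sits at $X$ and the third atom at $z$. Let $Y$ label the line $z_1=z_2=z_3$, and let $\chi(Y)$ be the trimer amplitude. The squared norm is $\int|\psi|^2+2\xi\int_D|\psi|^2+\int dY|\chi|^2$, and the energy is
\begin{align}
&\int|\nabla\psi|^2+\int_D\big(\xi|\partial_X\psi|^2+2\xi|\partial_z\psi|^2+c|\psi|^2\big)\nonumber\\
&+\int dY\Big(12|\psi|^2+2\lambda\,{\rm Re}\,\overline\psi\chi+\tfrac13|\partial_Y\chi|^2+\epsilon|\chi|^2\Big),
\label{three}
\end{align}
with
\begin{equation}
\epsilon=\frac{2(1+c\xi)}{\xi^2},\qquad\lambda^2=\frac{12(2+c\xi)}{\xi^2}.
\end{equation}
Varying Eq.~(\ref{three}) gives Eq.~(\ref{bc}) on $D$. On the line it gives
\begin{equation}
3\xi(\partial_3-\partial_1)\psi=12\psi+\lambda\chi,\qquad(E_r-\epsilon)\chi=\lambda\psi,
\label{corner}
\end{equation}
where $E_r=\frac13\sum_{i<j}k_{ij}^2$ is the relative energy. Summing the six terms of $\psi_k$, with $f=1+i(c-\xi k^2)/k$, we find on this line
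\begin{equation}
\begin{split}
\psi&=[6(1+c\xi)-3\xi^2E_r]\,e^{iKY},\\
(\partial_3-\partial_1)\psi&=12(c-\xi E_r)\,e^{iKY}.
\end{split}
\label{sums}
\end{equation}
Equation (\ref{corner}) thus holds with $\chi=-3\xi^2\lambda e^{iKY}$.

To confirm that Eq.~(\ref{three}) is the Hamiltonian constructed above, we compute the cluster norms independently. If $-\alpha$ and $-\beta$ are the zeros of $p$, the Fourier transform of $|f|^{-2}$ is
\begin{equation}
w(z)=\frac{\beta e^{-\beta|z|}-\alpha e^{-\alpha|z|}}{2\xi^2(\beta^2-\alpha^2)},
\end{equation}
with $\alpha+\beta=1/\xi$ and $\alpha\beta=c/\xi$. The constant polynomial then has squared norm $w(0)/4=1/8\xi$ in $V_2$, and $\frac1{18}\int w^3dz=1/[108\xi^2(2+c\xi)]$ in $V_3$. By Eq.~(\ref{ext}), the dimer amplitude is $\sqrt{2\xi}\,\psi$ and the squared trimer amplitude is $108\xi^2(2+c\xi)$. These agree with the norm above and with $|\chi|^2=9\xi^4\lambda^2$. Since the Bethe states are complete, the two Hamiltonians coincide.

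Can the trimer be avoided? For either sign of $c$, Eq.~(\ref{sums}) gives
\begin{equation}
3\xi(\partial_3-\partial_1)\psi=12\psi-36(2+c\xi)e^{iKY}.
\end{equation}
The atom-dimer probability flux at the line is proportional to ${\rm Im}[\overline\psi(\partial_3-\partial_1)\psi]$. For a superposition of two Bethe states with equal $K$ and different $E_r$, this flux is nonzero unless $c\xi=-2$. Away from that value, \emph{no} self-adjoint atom-dimer contact interaction gives a two-channel model Bethe form. This sharpens the nonintegrability found in Ref.~\cite{KP}.

At $c\xi=-2$ the trimer decouples, and atoms and dimers suffice for all $N$. Give each face with $q$ dimers the weight $(2\xi)^q$, with kinetic and dimer energies as in Eq.~(\ref{three}). Add $12|\psi|^2$ where an atom meets a dimer and $16\xi|\psi|^2$ where two dimers meet, each weighted by $2\xi$ for every other dimer. The factors $f$ that join a colliding group to the remaining atoms are symmetric within the group. Hence the only new condition to check involves four atoms at one point,
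\begin{equation}
(\partial_3+\partial_4-\partial_1-\partial_2)\psi=(8/\xi)\,\psi .
\label{dd}
\end{equation}

With $x_j=-ik_j$ we have $f=\xi x+1+c/x$. Apart from the factor $4e^{iKY}$, the two sides of Eq.~(\ref{dd}) are $P_1$ and $8P_0/\xi$. Here $P_0=\sum_{|I|=2}\prod_{i\in I,j\notin I}f(k_{ij})$, and $P_1$ is the same sum weighted by $\sum_{i\in I}x_i-\sum_{j\notin I}x_j$. Both are even, symmetric, translation-invariant polynomials of degree at most four. Their quartic parts lie in a two-dimensional space and are fixed by their values at $x=(1,1,0,0)$ and $(1,-1,0,0)$. At both points these values are $2\xi^4$ for $P_0$ and $16\xi^3$ for $P_1$. Thus $P_1-8P_0/\xi$ is a linear function of $\sum_{i<j}k_{ij}^2$.

For $c\xi=-2$, $f$ vanishes at $x=1/\xi$ and $x=-2/\xi$. If three of the $x_j$ equal $0$, $1/\xi$ and $2/\xi$, every ordering of them contains a vanishing factor, whatever the fourth value is (a wheel condition \cite{FO}). The linear function therefore vanishes identically, which proves Eq.~(\ref{dd}). The Bethe functions solve this two-channel model for every $N$.

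In summary, we have extended the mapping between two quasi-1D fermions and two bosons to an exactly solvable theory of $N$ atoms that keeps the energy dependence of the coupling. The theory is local and self-adjoint, and its Bethe states are complete on the line and on a ring. It requires closed-channel clusters of every size, whose number is given by Eq.~(\ref{DT}).

Two limitations remain. First, our many-body couplings are those required by factorized scattering. We have not derived them from the 3D Hamiltonian, and the three-body couplings of a real gas will in general differ from those in Eq.~(\ref{three}). Second, we have proved completeness only for $c\ge0$. For $c\xi<-2$ the trimer would need a negative norm, and for $-2\le c\xi<0$ completeness at general $N$ is open.

\end{document}
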